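\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Invisible elements of order five in Tate--Shafarevich groups}
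\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tate--Shafarevich group, visibility, congruences of elliptic curves, Hasse principle}
\subjclass[2020]{Primary 11G05. Secondary 11R34, 14G12}

\begin{abstract}
Let $E$ be an elliptic curve over a number field. Every element of order $2$ or $3$ in its Tate--Shafarevich group is visible in an abelian surface, whereas Fisher found elements of order $6$ and $7$ that are not. We settle the case of order $5$ in the negative, by giving an explicit curve of conductor $275$ which acquires such an invisible element over infinitely many cyclic quintic fields. Here infinitely many curves are $5$-congruent to $E$, and a reciprocity law excludes all of them at once.

As a consequence, we obtain twists of the elliptic modular surface of level $5$ that violate the Hasse principle. By a different method, we also construct elements of every prime order $p\geq 23$ that are not visible in any abelian surface.
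\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $A/K$ be an abelian variety containing $E$. Following Mazur, an element of $\Sha(E/K)$ is called \emph{visible} in $A$ if it lies in the kernel of $H^1(K,E)\to H^1(K,A)$. This means that the corresponding genus one curve can be realized as a coset of $E$ in $A$. An element of order $n$ is always visible in an abelian variety of dimension at most $n$; see \cite{AS}. This paper is about the following question, which goes back to \cite{Mazur, CM}.

\begin{question}\label{Q}
For which $n$ is every element of order $n$ in the Tate--Shafarevich group of an elliptic curve over a number field visible in an abelian surface?
\end{question}

The answer is positive for $n=2$ by Klenke \cite{Klenke} and Bruin \cite{Bruin}, and for $n=3$ by Mazur \cite{Mazur}. Cremona and Mazur \cite{CM} found many visible elements of larger order. In the other direction, Fisher \cite{Fisher14} gave counterexamples for $n=6$ and $n=7$. To our knowledge, the cases $n=4$ and $n=5$ have remained open.

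Visibility in an abelian surface requires a second elliptic curve sharing part of its torsion with $E$. For a prime $p\geq7$, only finitely many curves over $K$ have the same $p$-torsion as $E$. For $p=5$ these curves are parametrized by two copies of $\PP^1$ (see \cite{RS, Fisher13}), so a counterexample has to rule out infinitely many candidates.

To state our main result, put $k=\Q(\sqrt5)$ and $\epsilon=(1+\sqrt5)/2$. Call a prime $m>11$ \emph{admissible} if $m\equiv1\pmod 5$ and, modulo a prime $\fm\mid m$ of $k$,
\[
 \epsilon \ \text{ is a fifth power}, \qquad\text{while}\qquad 11 \ \text{ and }\ \frac{4+\sqrt5}{4-\sqrt5}\ \text{ are not}.
\]
There are infinitely many admissible primes, and $211$ is one of them. For each of them, exactly one cyclic quintic field $K^{(m)}$ of conductor $11m$ has completion $\Q_{11}(\sqrt[5]{11/4})$ at $11$; see Lemma~\ref{lem:fields}.

\begin{theorem}\label{thm:five}
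Let $E$ be the elliptic curve $y^2+y=x^3-5x^2+31$, and let $m$ be an admissible prime. Then $\Sha(E/K^{(m)})$ contains an element of order $5$ that is not visible in any abelian surface.
\end{theorem}

The proof has two parts. The element comes from a cocycle $\xi=(\psi^2/2+\chi,\psi)$ with values in $E[5]$, where $\psi$ is the off-diagonal entry of the mod $5$ representation and $\chi$ is an auxiliary class. Over $K^{(m)}(\mu_5)$, both $\psi$ and $\chi$ become unramified characters. We first show that, if $\xi$ comes from a rational point on \emph{any} curve $5$-congruent to $E$, then the arithmetic linking number of $\psi$ and $\chi$ vanishes (Theorem~\ref{thm:reciprocity}). For this we build a Brauer class from the point and the $25$-torsion, and compute its local invariants with the Tate curve. In our example the linking number is nonzero. Secondly, a descent shows that $E(K^{(m)})/5E(K^{(m)})=0$, so that $\xi$ is the only lift of our element that has to be considered.

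The class $(\psi^2/2,\psi)$ accounts for one of the exceptional cohomology groups found by Lawson and Wuthrich \cite{LW}. For arithmetic linking numbers we refer to \cite{CKKPPY}. Our descent uses the standard methods for curves with a $5$-isogeny \cite{Fisher01} and for cyclic extensions \cite{MR}.

The class $\xi$ defines a twist $S_\xi$ of the elliptic modular surface of level $5$; see Section~\ref{sec:twists}. We deduce the following.

\begin{corollary}\label{cor:Hasse}
The surface $S_\xi$ is a counterexample to the Hasse principle over $K^{(m)}$.
\end{corollary}

We also treat large primes. This is easier, and it adapts the method of Clark and Sharif \cite{CS} for making a torsor locally trivial over an extension of degree $p$.

\begin{theorem}\label{thm:large}
Let $p\geq23$ be a prime and $E/K$ an elliptic curve over a number field with surjective mod $p$ representation. There are infinitely many extensions $L/K$ of degree $p$ such that $\Sha(E/L)$ contains an element of order $p$ that is not visible in any abelian surface.
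\end{theorem}

We do not answer Question~\ref{Q} for $n=4$ or for the primes $11$, $13$, $17$ and $19$. We also do not know whether there is a counterexample of order $5$ over $\Q$ itself.

\subsection{Computations}
No software is needed to check the proofs. The numerical input for the example $m=211$ is listed in the proof of Lemma~\ref{lem:fields}.

\section{Notation}

We write $G_F$ for the absolute Galois group of a field $F$. For a finite place $w$ of a number field, $G_w$, $I_w$, $\Frob_w$ and $v_w$ denote a decomposition group, its inertia subgroup, a Frobenius element and the normalized valuation. For an abelian variety $A/F$, we write $\delta:A(F)\to H^1(F,A[p])$ for the Kummer map, and we call the elements of its image \emph{Kummer classes}.

Let $\omega$ be the mod $5$ cyclotomic character, and let $\F(i)$ be the module $\F_5$ with action $\omega^i$. Thus $\omega^2$ is the quadratic character of $k$.

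Fix a primitive $25$-th root of unity $\zeta_{25}$, put $\zeta=\zeta_{25}^5$, and use $\zeta_{25}$ to identify $\mu_{25}$ with $\Z/25\Z$ as a group. Over a field $F\ni\zeta$, write the mod $25$ cyclotomic character as $1+5\kappa$. For $a\in F^\times$, choose a root $a^{1/25}$ and define $k_a:G_F\to\Z/25\Z$ by $g(a^{1/25})=\zeta_{25}^{k_a(g)}a^{1/25}$. Then
\begin{equation}\label{eq:kummer}
 k_a(gh)=k_a(g)+(1+5\kappa(g))k_a(h).
\end{equation}
If $F$ is a number field and $\vartheta:G_w\to\Z/25\Z$ is an unramified character then, up to a universal sign which we ignore,
\begin{equation}\label{eq:inv}
 \inv_w(\vartheta\cup k_a)=\vartheta(\Frob_w)\,v_w(a)/25 .
\end{equation}
The coboundary operator is denoted by $\partial$. If a cochain $u$ takes values in $\F_5$, then we regard $5u$ as taking values in $\Z/25\Z$.

\section{Background on visibility and modular curves}

\subsection{Visibility}
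The following description is standard; see \cite{CM}.

\begin{lemma}\label{lem:vis}
Let $s\in H^1(K,E)$ have prime order $p$ and be visible in an abelian surface. Then there are an elliptic curve $E'/K$, a finite Galois module $\Delta$ of $p$-power order embedded in both $E$ and $E'$, and a class $z\in H^1(K,\Delta)$ which maps to $s$ in $H^1(K,E)$ and to $0$ in $H^1(K,E')$.
\end{lemma}

\begin{proof}
Let $E'$ be a complement to $E$ in the surface $A$. The exact sequence
\[
 0\to E\cap E'\to E\times E'\to A\to0
\]
shows that $(s,0)$ comes from $H^1(K,E\cap E')$. Now take $p$-primary parts.
\end{proof}

\subsection{Twists of $X(p)$ and of its universal curve}\label{sec:twists}
Let $p\geq5$. The pairs $(E',\phi)$, where $\phi:E[p]\to E'[p]$ is an isomorphism taken up to scalars, are parametrized by the non-cuspidal points of two twists $X_E^+(p)$ and $X_E^-(p)$ of $X(p)$. The sign records whether $\phi$ multiplies the Weil pairing by a square.

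The $p$-torsion of the universal curve over the non-cuspidal part of $X_E^+(p)$ is identified with $E[p]$. We may therefore twist this curve by a class $\xi\in H^1(K,E[p])$, acting by translations. Let $S_\xi\to X_E^+(p)$ be a smooth projective compactification of the result. Its fibre above $(E',\phi)$ has a point over a field $F$ if and only if $\phi_*\xi$ is a Kummer class of $E'/F$.

\subsection{Curves with a point of order $5$}
Every elliptic curve with a marked rational point of order $5$ is isomorphic to
\[
 E_t:\ y^2+(1-t)xy-ty=x^3-tx^2,\qquad P=(0,0),
\]
for some $t$ in the ground field. The discriminant is $t^5(t^2-11t-1)$, we have $c_4\equiv5t^2$ modulo $t^2-11t-1$, and $(E_t,2P)\simeq(E_{-1/t},P)$; see \cite{Fisher01}. The roots $\epsilon^5$ and $-\epsilon^{-5}$ of $t^2-11t-1$ are units whose difference is $5\sqrt5$. Hence, at a place $w\nmid5$ of a number field containing $\zeta$, exactly one of the following holds:
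\begin{enumerate}[(R1)]
 \item $t$ and $t^2-11t-1$ are units, and $E_t$ has good reduction;
 \item $t$ is congruent to a root $\alpha$ of $t^2-11t-1$, and $E_t$ has multiplicative reduction, with minimal discriminant of valuation $v_w(t-\alpha)$;
 \item $v_w(t)\neq0$, the reduction is multiplicative, and $P$ does not reduce to the identity component.
\end{enumerate}

Fix $r\in\F_5^\times$. For $E_t$ over a field $F\supset\Q(\zeta)$, choose $Q\in E_t[5]$ with Weil pairing $e_5(P,Q)=\zeta^r$. Define a character $\psi_t:G_F\to\F_5$ by $gQ=Q+\psi_t(g)P$.

\begin{lemma}\label{lem:unit}
There is a unit $f$ of the ring $R=\Z[\zeta,1/5][t,1/(t(t^2-11t-1))]$, depending only on $r$, such that $\psi_t\equiv k_{f(t)}\pmod5$ for all such $F$ and $t$.
\end{lemma}

\begin{proof}
The possible points $Q$ form a $\Z/5\Z$-torsor over $\Spec R$. Since $\Z[\zeta]$ is a principal ideal domain, $R$ is factorial. By Kummer theory, the torsor is obtained by extracting the fifth root of a unit.
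\end{proof}

\section{A reciprocity law}

In this section, $N$ is a number field containing $\zeta$, and $\psi,\chi:G_N\to\F_5$ are everywhere unramified characters. We assume that $\chi$ is trivial on $G_w$ for all $w\mid5$. Choose $\gamma\in N^\times$ with $\chi\equiv k_\gamma\pmod 5$. As $\chi$ is unramified, we have $(\gamma)=\fc^5$ for a fractional ideal $\fc$. The linking number of $\psi$ and $\chi$ is
\[
 \psi(\fc):=\sum_w v_w(\fc)\,\psi(\Frob_w)\in\F_5 .
\]

\begin{theorem}\label{thm:reciprocity}
Let $E'/N$ be an elliptic curve. Suppose that $G_N$ acts by $\left(\begin{smallmatrix}1&\psi\\0&1\end{smallmatrix}\right)$ in a basis $e_1,e_2$ of $E'[5]$, and that the cocycle $\xi=(\psi^2/2+\chi)e_1+\psi e_2$ represents a Kummer class. Then $\psi(\fc)=0$.
\end{theorem}

We keep these hypotheses for the rest of the section. Lift $e_1,e_2$ to a basis of the Tate module $T=T_5E'$, and write the Galois action as
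\[
 \begin{pmatrix}a&b\\5c&d\end{pmatrix},\qquad a\equiv d\equiv1,\quad b\equiv\psi\pmod5 .
\]
Only the reduction of $c$ modulo $5$ will matter, and it is a character. By hypothesis, a point of $E'(N)$ gives a cocycle $xe_1+ye_2$ with values in $T$ such that, after a change by a coboundary,
\[
 x\equiv\psi^2/2+\chi,\qquad y\equiv\psi\pmod5 .
\]
Identify $(E',e_1)$ with $(E_t,P)$ for some $t\in N$, and define $r$ by $e_5(e_1,e_2)=\zeta^r$. Then $\psi=\psi_t\equiv k_{f(t)}\pmod5$, with $f$ as in Lemma~\ref{lem:unit}. We set
\[
 \theta:=b/d+2y-k_{f(t)}\ :\ G_N\longrightarrow\Z/25\Z .
\]

\begin{lemma}\label{lem:theta}
We have $\theta\equiv2\psi\pmod5$ and $\theta(gh)=\theta(g)+\theta(h)+10\,c(g)\chi(h)$.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, we work modulo $25$ and write $u_g=u(g)$ and $Du=u_{gh}-u_g-u_h$. Put $d=1+5d'$. The determinant is $1+5\kappa$, so
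\[
 a/d=1+5(\kappa-2d'+c\psi).
\]
Multiplying matrices, we find
\[
 \frac{b_{gh}}{d_{gh}}=\frac{a_gb_h+b_gd_h}{5c_gb_h+d_gd_h}
 =\Big(\frac{a_g}{d_g}\cdot\frac{b_h}{d_h}+\frac{b_g}{d_g}\Big)(1-5c_g\psi_h).
\]
The cocycle relation gives $y_{gh}=y_g+5c_gx_h+d_gy_h$. Together with \eqref{eq:kummer}, these formulas yield
\begin{align*}
 D(b/d)&=5\,(\kappa_g\psi_h-2d'_g\psi_h-c_g\psi_h^2),\\
 D(2y)&=5\,(2d'_g\psi_h+c_g\psi_h^2+2c_g\chi_h),\\
 Dk_{f(t)}&=5\,\kappa_g\psi_h .
\end{align*}
Hence $D\theta=10\,c_g\chi_h$.
\end{proof}

We have no control over the bad primes of $E'$. The next lemma shows that they do not matter.

\begin{lemma}\label{lem:local}
Let $w$ be a finite place with $\chi(\Frob_w)\neq0$. Then $\theta$ and $c \bmod 5$ vanish on $I_w$.
\end{lemma}

\begin{proof}
The assumption implies that $w\nmid5$. In case (R1), inertia acts trivially on $T$, the cocycle $(x,y)$ vanishes on $I_w$, and $f(t)$ is a unit at $w$. The lemma follows in this case.

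Suppose now that the reduction is multiplicative. It is split, because $G_w$ acts unipotently on $E'[5]$. Thus $E'/N_w$ is a Tate curve, with parameter $q$, say. Let $T^0\simeq\Z_5(1)$ be the toric part of $T$, and let $\mu\subset E'[5]$ be its reduction. Since $N_w^\times\to E'(N_w)$ is surjective, the restriction of $(x,y)$ to $G_w$ is cohomologous to a cocycle with values in $T^0$.

We claim that $\mu=\F_5e_1$. Otherwise $G_w$ preserves two lines of $E'[5]$, and so acts trivially. Then $\xi|_{G_w}$ is the nonzero homomorphism $\chi e_1$. It does not take values in $\mu$, a contradiction. In particular, $e_1$ reduces to the identity component, and we are in case (R2).

Put $n=v_w(q)=v_w(t-\alpha)$. We have $5\mid n$, since $E'[5]$ is unramified. Choose a generator $v_0$ of $T^0$ with $v_0\equiv e_1\pmod 5$. An element $\tau\in I_w$ acts on $T$ by
\begin{equation}\label{eq:PL}
 \tau v=v+n\,\ell(\tau)\det(v_0,v)\,v_0 ,
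\end{equation}
for a character $\ell:I_w\to\Z_5$. To describe $\ell$ modulo $5$, let $\ell_0$ be the restriction of $k_\pi$ to $I_w$, for a uniformizer $\pi$, and let $e_1$ correspond to $\zeta^u$ under the Tate uniformization. Then $\ell\equiv\pm ru^{-2}\ell_0\pmod5$, with a universal sign.

From \eqref{eq:PL} we get $\tau e_1\equiv e_1$ and $\tau e_2\equiv e_2+n\ell(\tau)e_1$ modulo $25$. Therefore $c(\tau)\equiv0\pmod5$ and $(b/d)(\tau)\equiv n\ell(\tau)\pmod{25}$. Also by \eqref{eq:PL}, every coboundary maps $I_w$ into $T^0$. As $\psi$ and $\chi$ are unramified, it follows that $(x,y)(\tau)\in T^0\cap5T=5T^0$. Hence $y(\tau)\equiv0\pmod{25}$. Finally, if $j$ is the order of $f$ at $\alpha$, then $v_w(f(t))=jn$. We conclude that
\[
 \theta(\tau)=n\,\big(\ell(\tau)-j\ell_0(\tau)\big).
\]

It remains to show that $\ell\equiv j\ell_0\pmod5$. Choose $t'\in N_w$ with $v_w(t'-\alpha)=1$. The pair $(E_{t'},P)$ has the same reduction as $(E_t,P)$. The reduction determines $u$ up to sign, so both pairs have the same $\ell$ modulo $5$. On $I_w$, formula \eqref{eq:PL} for $E_{t'}$ gives $\psi_{t'}\equiv\ell$, while Lemma~\ref{lem:unit} gives $\psi_{t'}\equiv k_{f(t')}\equiv j\ell_0$.
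\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
We view $\theta$ as a cochain for the trivial module $\Z/25\Z$, so that $\partial\theta=-10\,c\cup\chi$ by Lemma~\ref{lem:theta}. We also have $\partial(\chi^2)=-2\,\chi\cup\chi$. It follows that
\[
 \Theta:=\theta\cup k_\gamma+5\,c\cup\chi^2
\]
is a $2$-cocycle with values in $\mu_{25}$. We claim that, at each finite place $w$, it is cohomologous to $\theta_w\cup k_\gamma$ for an unramified character $\theta_w:G_w\to\Z/25\Z$ lifting $2\psi$.

Suppose first that $\chi(\Frob_w)=0$. Then $\chi$ vanishes on $G_w$. So $\Theta=\theta\cup k_\gamma$ on $G_w$, and the values of $k_\gamma$ are divisible by $5$ there. This cochain depends only on $\theta\bmod5$, and any unramified lift $\theta_w$ will do.

Suppose now that $\chi(\Frob_w)\neq0$. By Lemmas~\ref{lem:theta} and~\ref{lem:local}, both $c$ and $\theta$ factor through $G_w/I_w\simeq\widehat\Z$. Since $H^2(\widehat\Z,\F_5)=0$, there is a cochain $\lambda$ on this quotient with $\partial\lambda=c\cup\chi$. Then $\theta_w:=\theta+10\lambda$ is an unramified character, and
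\[
 \Theta=\theta_w\cup k_\gamma+5\,(c\cup\chi^2-2\lambda\cup\chi).
\]
The term in parentheses is a $2$-cocycle on $\widehat\Z$, hence a coboundary. This proves the claim.

By \eqref{eq:inv}, we obtain $\inv_w\Theta=2\psi(\Frob_w)v_w(\fc)/5$. The field $N$ has no real places, so the sum of these invariants is zero. Thus $\psi(\fc)=0$.
\end{proof}

\section{The case of order $5$}\label{sec:five}

\subsection{The fields}

\begin{lemma}\label{lem:fields}
There are infinitely many admissible primes, and $211$ is admissible. If $m$ is admissible, then exactly one cyclic quintic field of conductor $11m$ has completion $\Q_{11}(\sqrt[5]{11/4})$ at $11$.
\end{lemma}

\begin{proof}
The elements $\epsilon$, $11$ and $(4+\sqrt5)/(4-\sqrt5)$ are independent modulo fifth powers in $k$, and hence in $\Q(\zeta)$. The first assertion follows from Chebotarev's theorem. Modulo $211$ we may take $\sqrt5=65$. Then $\epsilon=33$, $4+\sqrt5=69$ and $4-\sqrt5=-61$, and we have
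\[
 33^{42}\equiv1,\qquad 11^{42}\equiv55,\qquad 69^{42}\equiv71,\qquad 61^{42}\equiv188 \pmod{211}.
\]

Let $\lambda_{11},\lambda_m:G_\Q\to\F_5$ be characters of conductors $11$ and $m$. At $11$, the character $\lambda_m$ is unramified and nontrivial. So the characters $\lambda_{11}+i\lambda_m$, for $i\in\F_5$, cut out the five ramified cyclic quintic extensions of $\Q_{11}$, once each. For $i=0$ we get $\Q_{11}(\sqrt[5]{11})$. This is not the required field, since $4$ is not a fifth power modulo $11$.
\end{proof}

From now on we fix an admissible prime $m$ and write $K=K^{(m)}$. We denote by $K_{11}$ and $K_m$ its completions at the two totally ramified primes.

\subsection{The $5$-torsion module}
The curve $E$ of Theorem~\ref{thm:five} is the quadratic twist by $5$ of
\[
 E_0:\ y^2+y=x^3-x^2 .
\]
The curve $E_0$ has discriminant $-11$, $j$-invariant $-2^{12}/11$, split multiplicative reduction at $11$, and the point $(0,0)$ of order $5$. Hence $G_\Q$ acts on $M:=E[5]$, in a suitable basis $e_1,e_2$, by
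\[
 \begin{pmatrix}\omega^2&\omega^3\psi\\0&\omega^3\end{pmatrix},
\]
where $\psi$ is a cocycle with values in $\F(3)$, unramified outside $5$ and $11$.

Over $\Q_{11}$ we have $E\simeq E_0$. Its Tate parameter is $11/4$ up to fifth powers. Thus $\psi$ is ramified at $11$, the toric line of $M$ is $\F_5e_1$, and $G_{K_{11}}$ acts trivially on $M$.

The point $(0,0)$ is nonzero modulo $5$, so $E_0$ is ordinary at $5$ and $E_0[5]\simeq\Z/5\Z\oplus\mu_5$ over $\Q_5$. Thus the class of $\psi$ is trivial at $5$, and $M\simeq\F(2)\oplus\F(3)$ over $\Q_5$.

\begin{lemma}\label{lem:at5}
Let $F/\Q_5$ be finite and unramified. Then every Kummer class in $H^1(F,M)$ has trivial $\F(2)$-component.
\end{lemma}

\begin{proof}
Over $F(\sqrt5)$, the curve $E$ has good reduction and $M\to\F(2)$ is the reduction map. So the component restricts to an unramified character of $G_{F(\sqrt5)}$. Restriction identifies $H^1(F,\F(2))$ with the characters that are anti-invariant under $\Gal(F(\sqrt5)/F)$, whereas unramified characters are invariant.
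\end{proof}

The field $k$ has class number one and unit group $\pm\epsilon^\Z$. Let $\nu:(\mathcal O_k/\fm)^\times\to\F_5$ be a nontrivial character. It kills the units, because $m$ is admissible. Hence
\[
 (\alpha)\longmapsto\nu(\alpha/\bar\alpha)
\]
is an anti-invariant ray class character of $k$. By class field theory it defines a class in $H^1(\Q,\F(2))$, which we represent by a cocycle $\chi$. This class is ramified at $m$ and nowhere else. Taking $\alpha=\sqrt5$, we see that it is trivial at $5$. Taking $\alpha=4+\sqrt5$, we see that it is nontrivial at $11$.

By Kummer theory, $H^1(\Q,\F(3))$ is the anti-invariant part of $k^\times/k^{\times5}$. The class $[\epsilon]$ is trivial at $m$. At $11$ it is unramified and nontrivial, since $\epsilon$ reduces to $4$ or $8$ there.

\begin{lemma}\label{lem:classes}
The following hold.
\begin{enumerate}[(a)]
 \item The class $\psi\cup\chi\in H^2(\Q,\mu_5)$ has nonzero invariant at $m$. In particular, $\psi(\Frob_m)\neq0$.
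 \item The classes in $H^1(\Q,\F(3))$ unramified outside $5$ are the multiples of $[\epsilon]$. Those unramified outside $\{5,11\}$ are spanned by $[\epsilon]$ and $\psi$.
 \item The classes in $H^1(\Q,\F(2))$ that are trivial at $5$ and unramified outside $\{11,m\}$ are the multiples of $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The invariants vanish outside $\{11,m\}$. At $11$, we pair a ramified character with a nontrivial unramified one, so the invariant is nonzero. Now apply reciprocity.

(b) The $5$-units of $k$ are generated by $-1$, $\epsilon$ and $\sqrt5$, and the class of $\sqrt5$ is invariant. Allowing ramification at $11$ adds at most one dimension.

(c) Such a class is a character of the form $(\alpha)\mapsto i\,\nu_{11}(\alpha/\bar\alpha)+j\,\nu(\alpha/\bar\alpha)$, where $\nu_{11}$ is a quintic character modulo a prime above $11$. It must vanish at $\alpha=\epsilon$, and this forces $i=0$.
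\end{proof}

\subsection{A Selmer class}
Since $\omega^6=\omega^2$, a direct check shows that
\[
 \xi:=(\psi^2/2+\chi)e_1+\psi e_2
\]
is a cocycle on $G_\Q$ with values in $M$.

\begin{proposition}\label{prop:selmer}
The restriction of $\xi$ to $K$ is a Kummer class over every completion of $K$.
\end{proposition}

\begin{proof}
The functions $\psi$ and $\chi$ vanish on $G_{\Q_5(\zeta)}$, so $\xi$ is trivial at $5$. On $G_{K_{11}}$ we have $\psi=0$. Thus $\xi$ takes values in the toric line there, and it is a Kummer class by Hilbert's Theorem~90. At every other finite place, $E$ has good reduction and $\xi$ is unramified. At the place above $m$, this holds because $K_m/\Q_m$ has ramification index $5$. The real places impose no condition.
\end{proof}

\subsection{The Mordell--Weil group}

\begin{proposition}\label{prop:rank}
Every curve $E''$ that is $K$-isogenous to $E$ satisfies $E''(K)\otimes\Z_5=0$.
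\end{proposition}

\begin{proof}
The characters $\omega^2$ and $\omega^3$ are nontrivial on $G_K$, so $E''(K)[5]=0$. It is therefore enough to prove that $E(K)$ is finite. For $\eta\in H^1(\Q,M)$, write $\bar\eta$ for its image in $H^1(\Q,\F(3))$.

First let $\eta$ be a Kummer class over $\Q$. It is unramified outside $\{5,11\}$, and $\bar\eta$ is trivial at $11$ by the Tate uniformization. Lemma~\ref{lem:classes}(b) gives $\bar\eta=0$. By Lemmas~\ref{lem:at5} and~\ref{lem:classes}(c), $\eta$ is then a multiple of $\chi e_1$. As it is unramified at $m$, it is zero. Hence $E(\Q)$ is finite.

Suppose, for a contradiction, that $E(K)$ is infinite, and let $\sigma$ generate $\Gal(K/\Q)$. The norm kills $E(K)\otimes\Z_5$, which is thus a free $\Z_5[\zeta]$-module with $\zeta$ acting as $\sigma$. So there is a point $P_0\in(\sigma-1)^3E(K)$ whose class in $E(K)/5E(K)$ is nonzero and fixed by $\sigma$. Since $M^{G_K}=0$, the class $\delta(P_0)$ is the restriction of a nonzero class $\eta\in H^1(\Q,M)$.

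This $\eta$ is unramified outside $\{5,11,m\}$. Its $\F(2)$-component at $5$ is trivial, by Lemma~\ref{lem:at5} and inflation--restriction. For $F=K_{11}$ or $K_m$, the space $E(F)/5E(F)$ has dimension at most $2$, so it is killed by $(\sigma-1)^2$. Thus $\eta$ becomes trivial over $K_{11}$ and over $K_m$.

By Lemma~\ref{lem:classes}(a), the subspace of $M$ fixed by $\Frob_m$ is $\F_5e_1$. Since $m\equiv1\pmod5$, this subspace contains $\eta(I_m)$. Hence $\bar\eta$ is unramified at $m$, and $\bar\eta=i[\epsilon]+j\psi$ for some $i,j\in\F_5$. A nontrivial unramified character stays nontrivial over a totally ramified extension. Restricting to $K_m$ therefore gives $j=0$, and restricting to $K_{11}$ gives $i=0$. By Lemma~\ref{lem:classes}(c), $\eta$ is a multiple of $\chi e_1$. But $\chi e_1$ is a nonzero homomorphism from $G_{K_{11}}$ to the trivial module $M$. So $\eta=0$, a contradiction.
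\end{proof}

\section{The case of large primes}

We will use the following construction.

\begin{proposition}\label{prop:large}
Let $E/K$ be an elliptic curve over a number field and $p$ an odd prime. Let $\mathcal A$ be a finite set of abelian varieties over $K$, each equipped with an embedding of $E$. There are a class $\xi\in H^1(K,E[p])$ and infinitely many extensions $L/K$ of degree $p$ with the following properties.
\begin{enumerate}[(a)]
 \item The image of $\xi$ in $H^1(L,E)$ lies in $\Sha(E/L)$.
 \item The image of $\xi$ in $H^1(L,A)$ is nonzero for all $A\in\mathcal A$.
 \item $L/K$ is totally ramified at a place $v\nmid p$ of good reduction for $E$ and all $A\in\mathcal A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $E\in\mathcal A$. Let $K'$ be the number field generated by $A[p^2]$ and $p^{-1}A(K)$ for all $A\in\mathcal A$. Choose a place $v\nmid p$ of good reduction that splits completely in $K'$. Then $\mu_p\subset K_v$, so there is a surjective homomorphism $\xi_v:G_v\to E[p]$. By weak approximation in $H^1(K',E[p])\simeq(K'^\times/K'^{\times p})^2$, some class over $K'$ equals $\xi_v$ at one place above $v$ and is trivial at the others. Its corestriction $\xi$ has local component $\xi_v$.

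The image of $\xi$ in $H^1(K_u,E)$ is nonzero for only finitely many places $u$. At each of them it is killed by an extension of degree $p$, because period equals index for genus one curves over local fields \cite{Lichtenbaum}. At $v$ we may use any totally ramified extension of degree $p$, since it makes $\xi$ unramified. By Krasner's lemma, infinitely many extensions $L/K$ of degree $p$ have these completions. They satisfy (a) and (c).

Suppose that (b) fails for $A$. Then the image of $\xi$ in $H^1(L,A[p])$ is $\delta(Q)$ for some $Q\in A(L)$. Its corestriction is $p\xi=0$, so $\Tr_{L/K}Q=pQ'$ with $Q'\in A(K)$. Let $w$ be the place of $L$ above $v$. Since $w$ is totally ramified, reducing this equality gives $p\bar Q=p\bar Q'$. By the choice of $v$, both $\bar Q'$ and all $p$-torsion points are divisible by $p$ over the residue field. Hence $Q\in pA(L_w)$, and the homomorphism $\xi_v$ vanishes on $G_{L_w}$. This is impossible, as $G_{L_w}$ has index $p$ in $G_v$ and $\xi_v$ has image of order $p^2$.
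\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We use the notation of Section~\ref{sec:five}. We first prove that
\begin{equation}\label{eq:claim}
 \phi_*\xi\ \text{ is not a Kummer class, for any $E'/K$ and any isomorphism $\phi:M\to E'[5]$.}
\end{equation}
Let $N=K(\zeta)$. On $G_N$, both $\psi$ and $\chi$ are everywhere unramified characters, trivial at the places above $5$. By Theorem~\ref{thm:reciprocity}, it suffices to show that $\psi(\fc)\neq0$.

As $\Q(\zeta)$ has class number one, we may choose $\gamma\in\Q(\zeta)$ with divisor supported on the four primes $\fp\mid m$. Each of them is the fifth power of a prime $\mathfrak P$ of $N$ with the same residue field. Thus $\fc=\prod\mathfrak P^{v_\fp(\gamma)}$, and
\[
 \frac{\psi(\fc)}5=\sum_{\fp\mid m}\frac{v_\fp(\gamma)\,\psi(\Frob_\fp)}5
 =\sum_{\fp\mid m}\inv_\fp(\psi\cup\chi)=4\inv_m(\psi\cup\chi).
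\]
This is nonzero by Lemma~\ref{lem:classes}(a), which proves \eqref{eq:claim}.

Next, let $E''$ be isogenous to $E$, and let $\Delta\subset E''$ be a finite Galois submodule of $5$-power order. Then
\begin{equation}\label{eq:inj}
 H^1(K,\Delta)\longrightarrow H^1(K,E'')\quad\text{is injective}.
\end{equation}
Indeed, the kernel is a $5$-group and a quotient of $(E''/\Delta)(K)$, so it vanishes by Proposition~\ref{prop:rank}.

The class of $\psi$ is nonzero over $K$, because $\psi(\Frob_m)\neq0$. Hence so is the class of $\xi$. By Proposition~\ref{prop:selmer} and \eqref{eq:inj}, the image $s$ of $\xi$ in $H^1(K,E)$ is an element of order $5$ in $\Sha(E/K)$.

Suppose that $s$ is visible in an abelian surface, and take $E'$, $\Delta$ and $z$ from Lemma~\ref{lem:vis}. Then $s$ vanishes in $H^1(K,E/\Delta)$. By \eqref{eq:inj}, applied to $M/(M\cap\Delta)\subset E/\Delta$, the class $\xi$ vanishes in $H^1(K,M/(M\cap\Delta))$. Since $\psi$ is nonzero over $K$, every proper submodule of $M$ lies in $\F_5e_1$, and $\xi$ is nonzero in $H^1(K,M/\F_5e_1)$. Therefore $M\subset\Delta$, and $M$ is identified with $E'[5]$.

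Now $\xi$ and $z$ have the same image in $H^1(K,E)$, so they agree in $H^1(K,\Delta)$ by \eqref{eq:inj}. Thus $\xi$ vanishes in $H^1(K,E')$. In other words, it is a Kummer class of $E'$, which contradicts \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hasse}]
By Proposition~\ref{prop:selmer}, the fibre of $S_\xi$ above $(E,\mathrm{id})$ has points over every completion of $K$. By \eqref{eq:claim}, no non-cuspidal fibre has a $K$-point. A $K$-rational cusp of $X_E^+(5)$ exists only if $M$ has a one-dimensional quotient on which $G_K$ acts through $\pm1$; see \cite[\S3.3]{FM}. The only one-dimensional quotient of $M$ is $\F(3)$, and $\omega^3$ has order $4$ on $G_K$. Hence $S_\xi(K)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By \cite{Abramovich}, the gonality of $X(p)$ over $\mathbb C$ is at least $\frac7{1600}(p^3-p)$. This exceeds $2p$ for $p\geq23$. A curve of gonality greater than $2p$ has only finitely many points of degree at most $p$ over $K$, by \cite{Frey}. So only finitely many curves $E_1,\dots,E_h$ over $K$ satisfy $E_i[p]\simeq E[p]$. Moreover, $X_E^\pm(p)(L)=X_E^\pm(p)(K)$ for all but finitely many $L/K$ of degree $p$.

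Let $\mathcal A$ consist of $E$ and of the quotients of $E\times E_i$ by the graph of a $K$-isomorphism $E[p^j]\to E_i[p^j]$, where $j\geq1$ and $E_i$ is not isogenous to $E$. This set is finite by the isogeny theorem \cite{Faltings}. Take $\xi$ and $L$ from Proposition~\ref{prop:large}, discarding the finitely many $L$ over which $X_E^\pm(p)$ gains points. The image $s$ of $\xi$ in $\Sha(E/L)$ has order $p$.

Suppose that $s$ is visible in an abelian surface, and take $E'/L$, $\Delta$ and $z$ from Lemma~\ref{lem:vis}. By property (c), $L$ is linearly disjoint from the field generated by the $p$-power torsion of all the $E_i$. In particular, $E[p]$ is absolutely irreducible over $L$. So $\Delta=E[p^j]$ for some $j\geq1$, and its embedding in $E'$ is an isomorphism $\phi:E[p^j]\to E'[p^j]$. By the choice of $L$, we have $E'\simeq E_i$ for some $i$. By linear disjointness, $\phi$ is then defined over $K$.

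If $E_i$ is not isogenous to $E$, then $s$ vanishes in the cohomology of a member of $\mathcal A$, which contradicts property (b). Suppose that $E_i$ is isogenous to $E$. By absolute irreducibility, the isogeny can be chosen of degree prime to $p$, and every Galois endomorphism of $E[p^j]$ is scalar. So $\phi^{-1}$ is the restriction of a homomorphism $E_i\to E$. As $z$ vanishes in $H^1(L,E_i)$, we get $s=0$, again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramovich} D. Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Int. Math. Res. Not. (1996), 1005--1011.

\bibitem{AS} A. Agashe and W. Stein, \emph{Visibility of Shafarevich--Tate groups of abelian varieties}, J. Number Theory \textbf{97} (2002), 171--185.

\bibitem{Bruin} N. Bruin, \emph{Visualising Sha$[2]$ in abelian surfaces}, Math. Comp. \textbf{73} (2004), 1459--1476.

\bibitem{CKKPPY} H.-J. Chung, D. Kim, M. Kim, G. Pappas, J. Park and H. Yoo, \emph{Abelian arithmetic Chern--Simons theory and arithmetic linking numbers}, Int. Math. Res. Not. (2019), 5674--5702.

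\bibitem{CS} P. L. Clark and S. Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory \textbf{4} (2010), 151--174.

\bibitem{CM} J. E. Cremona and B. Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Fisher01} T. Fisher, \emph{Some examples of $5$ and $7$ descent for elliptic curves over $\Q$}, J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem{Fisher13} T. Fisher, \emph{Invariant theory for the elliptic normal quintic, I. Twists of $X(5)$}, Math. Ann. \textbf{356} (2013), 589--616.

\bibitem{Fisher14} T. Fisher, \emph{Invisibility of Tate--Shafarevich groups in abelian surfaces}, Int. Math. Res. Not. (2014), 4085--4099.

\bibitem{FM} N. Freitas and D. Mocanu, \emph{Local points on twists of $X(p)$ with applications}, arXiv preprint, 2025.

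\bibitem{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem{Klenke} T. A. Klenke, \emph{Visualizing elements of order two in the Weil--Ch\^atelet group}, J. Number Theory \textbf{110} (2005), 387--395.

\bibitem{LW} T. Lawson and C. Wuthrich, \emph{Vanishing of some Galois cohomology groups for elliptic curves}, in: Elliptic curves, modular forms and Iwasawa theory, Springer, 2016, 373--399.

\bibitem{Lichtenbaum} S. Lichtenbaum, \emph{The period-index problem for elliptic curves}, Amer. J. Math. \textbf{90} (1968), 1209--1223.

\bibitem{Mazur} B. Mazur, \emph{Visualizing elements of order three in the Shafarevich--Tate group}, Asian J. Math. \textbf{3} (1999), 221--232.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. \textbf{166} (2007), 579--612.

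\bibitem{RS} K. Rubin and A. Silverberg, \emph{Families of elliptic curves with constant mod $p$ representations}, in: Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995, 148--161.

\end{thebibliography}

\end{document}
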